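\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Logarithmic forms and variations of Hodge structure:\\ a short proof of Rapion's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Bp}{\mathbb{B}_+}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Om}{\Omega_{\bar V}^p(\log D)}

\begin{document}

\maketitle

\begin{abstract}
Consider a complex polarizable variation of Hodge structure on the complement of a normal crossing divisor $D$ in a projective manifold $\bar V$. For quasi-unipotent local monodromy, Rapion bounded the augmented base locus of the tautological line bundle on $\PP\Om$ in terms of the commutators of the Higgs field with its adjoint. We give a short proof of this theorem and of its consequences for the bigness of $\Om$. It works for arbitrary monodromy.

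The proof uses neither degenerations of Hodge structures nor any form of Nakamaye's theorem. We observe that the Hodge metric becomes Lipschitz when multiplied by the squared norm of an equation of $D$. For such a metric, a dimension count and one application of the Ohsawa--Takegoshi theorem produce the required sections.
\end{abstract}

\section{Introduction}

A variation of Hodge structure with generically immersive period map forces the logarithmic differential forms of its base to be positive. For $1$-forms and forms of top degree, this goes back to \cite{Zuo,BKT,Bru,BC}. The intermediate degrees were treated by Rapion \cite{Rap}. In this article we give a simpler proof of the main theorem of \cite{Rap}, which is Theorem~\ref{thm:main} below, and remove its assumption on the monodromy.

\bigskip

Throughout, $\bar V$ is a connected complex projective manifold, $V$ is the complement of a normal crossing divisor $D\subset\bar V$, and $1\le p\le\dim V$. We are given a complex polarizable variation of Hodge structure ($\C$-PVHS) $\V$ on $V$, with Higgs field $\theta$ and conjugate Higgs field $\theta^*$. Its period map is immersive at $x\in V$ exactly when $\theta_x\colon T_{V,x}\to\End(\V_x)$ is injective. The points of $\PP\Om$ are the lines $[\alpha]$ in $\Lambda^pT_{\bar V}(-\log D)$, and $\OO_p(1)$ is the dual of the universal line.

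\subsection{Bigness}

The bundle $\Om$ is called \emph{L-big} when $\OO_p(1)$ is big.

\begin{thm}\label{thm:lbig}
If the period map of $\V$ is immersive somewhere, then $\Om$ is L-big.
\end{thm}

This is \cite[Theorem 1.1]{Rap}. The two extreme values of $p$ are due to Brunebarbe and Cadorel \cite{BC}.

\bigskip

The bundle $\Om$ is called \emph{Viehweg-big} when $\Sym^b\Om\otimes A^{-1}$ is generically generated by global sections, for some $b\ge1$ and some ample $A$. Given $x\in V$, $w\in T_{V,x}$ and $j<i$, write $\theta^{i,j}(w)\colon\V_x^i\to\V_x^j$ for the map induced by $\theta(w)^{i-j}$ on the Hodge decomposition. Let $r_{i,j}$ be its largest rank as $w$ runs over $T_{V,x}$.

\begin{thm}\label{thm:vbig}
Assume that the period map of $\V$ is immersive at $x$. Then $\Om$ is Viehweg-big in each of the following cases.
\begin{enumerate}
\item For all $j<i$, every $p$-dimensional subspace of $T_{V,x}$ contains a vector $w$ with $\rk\theta^{i,j}(w)=r_{i,j}$.
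\item For the largest $i$ with $r_{i,i-1}>0$, the map $w\mapsto\theta^{i,i-1}(w)$ is injective and $\dim\V_x^i=1$; and for the smallest $j$ with $r_{i,j}>0$, the map $\theta^{i,j}$ vanishes identically on no $p$-dimensional subspace of $T_{V,x}$.
\end{enumerate}
\end{thm}

For quasi-unipotent local monodromy, these are Theorems 3.19 and 1.2 of \cite{Rap}.

\subsection{Augmented base locus}

Both results follow from a bound on the augmented base locus $\Bp(\OO_p(1))$.

\begin{nota}
For $v\in T_{V,x}$, let $C(v)\subset T_{V,x}$ be the kernel of the linear map $w\mapsto[\theta^*(\bar v),\theta(w)]$.
\end{nota}

\begin{thm}\label{thm:main}
Assume that the period map of $\V$ is immersive at $x$, and let $[\alpha]$ be a point of $\Bp(\OO_p(1))$ above $x$. Then $\alpha\in\Lambda^pC(v)$ for some nonzero $v\in T_{V,x}$.
\end{thm}

Rapion proves this when the local monodromy is quasi-unipotent \cite[Theorem 1.8]{Rap}. There $\bar V$ may be disconnected, but only the component of $x$ matters.

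That proof goes through a nef line bundle. One passes to a finite cover with unipotent monodromy and extends the Higgs bundle by Schmid's nilpotent orbit theorem. On a blow-up, $\OO_p(1)$ is then replaced by a line bundle to which the semipositivity theorems of Zuo and Brunebarbe apply. The conclusion comes from two theorems of Boucksom and from Tosatti's criterion \cite[Theorem 4.5]{Tos}, which rests on the Collins--Tosatti version \cite{CT} of Nakamaye's theorem \cite{Nak}. We need none of these steps.

\subsection{Outline of the proofs}

We work directly on $\PP\Om$ with the metric that $\theta$ induces on $\OO_p(1)$, and apply the following criterion. The vocabulary is recalled in Section~\ref{ss:tools}.

\begin{prop}\label{prop:crit}
Let $L$ be a line bundle on a connected projective manifold $X$, and let $\varphi$ be a psh weight on $L$ that is positive at $x\in X$. Assume that $|g|^2e^{\varphi}$ is Lipschitz for some holomorphic section $g$ of a line bundle with $g(x)\neq0$. Then $x\notin\Bp(L)$.
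\end{prop}

We claim no novelty for this statement. Local ampleness criteria without nefness go back to Takayama \cite[Proposition 2.1]{Tak} (see the discussion in \cite[Section 4.3]{Tos}). The proposition also follows, even without the Lipschitz condition, from the continuity of moving Seshadri constants, a difficult theorem of Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye and Popa \cite{ELMNP}. We use neither result: the Lipschitz condition allows a short direct proof, given in Section~\ref{s:crit}.

The idea is the following. Suppose that a component $Z$ of $\Bp(L)$ passes through $x$. A dimension count gives a section that is nonzero on $Z$ and vanishes on a thickening of $Z\cap H$ in $H$, where $H$ is a hypersurface of large degree. The Lipschitz condition lets us extend its restriction to $H$ to a second section, which vanishes on $Z$. The difference is divisible by the equation of $H$, and the quotient shows that $Z\not\subset\Bp(L)$. The count is that of Kodaira's lemma, as in the proofs of Nakamaye's theorem. The pointwise estimate in Lemma~\ref{lem:point} is Demailly's mean value argument, in the form used in \cite{BFJ} for weights with H\"older continuous exponential.

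\bigskip

In Section~\ref{s:hodge} we check the hypotheses of Proposition~\ref{prop:crit}. Positivity is a computation on the kernel of a Higgs field, in the manner of Zuo \cite{Zuo}, which recovers \cite[Proposition 1.13]{Rap}. Near $D$ we follow Brunebarbe and Cadorel \cite{BC}, who bound the metric by the Ahlfors--Schwarz lemma. We add that Cauchy's inequalities also bound its derivative. Theorems~\ref{thm:lbig} and~\ref{thm:vbig} then follow from a rank lemma of Rapion, which we reprove by differentiating a family of matrices.

\section{Augmented base locus and Lipschitz metrics}\label{s:crit}

This section contains the proof of Proposition~\ref{prop:crit}. We set $n=\dim X\geq 1$ and write line bundles additively.

\subsection{Augmented base locus}\label{ss:abl}

Recall that $\Bp(L)$ is the intersection over $m\ge1$ of the stable base loci of $mL-A$, for any ample $A$. It equals the stable base locus of $mL-A$ for $m\gg0$, and it differs from $X$ if and only if $L$ is big \cite[Section 10.3]{Laz}.

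A stable base locus is cut out by finitely many sections of a single multiple of the bundle, and we may replace these sections by high powers. We can therefore fix an ample line bundle $A$, an integer $k\geq1$ and finitely many sections $\sigma_i\in H^0(X,kL-2A)$ such that:
\begin{itemize}
\item $A-K_X$ is ample;
\item the common zero set of the $\sigma_i$ is $\Bp(L)$;
\item each $\sigma_i$ vanishes to order at least $n$ at every point of $\Bp(L)$.
\end{itemize}

\subsection{Metric tools}\label{ss:tools}

We give $X$ a K\"ahler metric and every line bundle a smooth Hermitian metric $|\cdot|$. For functions, $f_1\lesssim f_2$ means $f_1\le Cf_2$ with a constant $C$ that does not depend on the point. It may depend on everything else.

A \emph{psh weight} on a line bundle is a function $\varphi\colon X\to[-\infty,\infty)$, not identically $-\infty$, such that $\varphi-\log|e|^2$ is plurisubharmonic for every local holomorphic frame $e$. In other words, $|\cdot|^2e^{-\varphi}$ is a singular metric with semipositive curvature. Such a function is bounded above. It is \emph{positive at $x$} if $\varphi-\log|e|^2$ is smooth and strictly plurisubharmonic near $x$. Its multiplier ideal $\J(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}$ locally integrable.

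We use Nadel's vanishing theorem and the extension theorem of Ohsawa, Takegoshi and Manivel in the following forms.

\begin{thm}[see {\cite[Theorem 5.11]{Dem} and \cite[Theorem 2]{Var}}]\label{thm:L2}
Let $\psi$ be a psh weight on a line bundle $F$, and let $A-K_X$ be ample.
\begin{enumerate}
\item We have $H^1(X,(F+A)\otimes\J(\psi))=0$.
\item Let $H\subset X$ be a smooth hypersurface with no component inside $\{\psi=-\infty\}$. Every section $t$ of $(F+A+H)|_H$ with $\int_H|t|^2e^{-\psi}<\infty$ extends to a section $t'$ on $X$ with $\int_X|t'|^2e^{-\psi}<\infty$.
\end{enumerate}
\end{thm}

\subsection{Proof of the criterion}

In the setting of Proposition~\ref{prop:crit}, put
\[
\rho:=|g|^2e^{\varphi},\qquad W_m:=H^0\bigl(X,(mL+A)\otimes\J(m\varphi)\bigr).
\]
The positivity at $x$ makes $W_m$ large.

\begin{lem}\label{lem:count}
Let $Z\subset X$ be an irreducible closed subvariety through $x$, and let $Y\subset X$ be a closed subscheme, possibly empty, with $\dim Y<\dim Z$. For $m\gg0$, some $s\in W_m$ vanishes on $Y$ but not identically on $Z$.
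\end{lem}

\begin{proof}
Take coordinates $z$ centered at $x$, and a cutoff function $\chi$ with small support that equals $1$ near $x$. For small $\varepsilon>0$, the function $\varphi':=\varphi+\varepsilon\chi\log|z|^2$ is still a psh weight on $L$. For $m\gg0$ we have $\J(m\varphi)/\J(m\varphi')=\OO_{X,x}/\mathfrak m_x^{j}$, where $j=\lfloor\varepsilon m\rfloor-n+1$. By Theorem~\ref{thm:L2}(1), $W_m$ surjects onto this quotient, hence onto $\OO_{Z,x}/\mathfrak m_x^j$. So vanishing on $Z$ imposes at least $cm^{\dim Z}$ independent conditions on $W_m$, for some fixed $c>0$. Vanishing on $Y$ imposes at most $h^0(Y,mL+A)=O(m^{\dim Z-1})$ conditions \cite[Example 1.2.33]{Laz}.
\end{proof}

The Lipschitz condition turns integrability into a pointwise bound. The functions $\rho$ and $|g|$ are both Lipschitz, and $\rho\lesssim|g|$. Hence we can fix a small $\delta>0$ with the following property. If $\rho(y)>0$, then on the ball $B_y$ with center $y$ and radius $\delta\rho(y)$, both functions stay within a factor $2$ of their values at $y$. Consequently $e^\varphi$ stays within a factor $8$ of $e^{\varphi(y)}$ on $B_y$.

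\begin{lem}\label{lem:point}
For $s\in W_m$ and $\rho(y)>0$, we have
\begin{equation}\label{eq:point}
\sup_{B_y}|s|^2\lesssim\rho(y)^{-2n}e^{m\varphi(y)}.
\end{equation}
Moreover, some line bundle has a section $\tau$ with $\tau(x)\ne0$ and $|\tau|\lesssim\rho$.
\end{lem}

\begin{proof}
The mean value inequality gives
\[
|s(y)|^2\lesssim\rho(y)^{-2n}\int_{B_y}|s|^2\lesssim\rho(y)^{-2n}e^{m\varphi(y)}\int_X|s|^2e^{-m\varphi}.
\]
This implies \eqref{eq:point}, since $\rho^{-2n}e^{m\varphi}$ varies by a bounded factor on $B_y$. Lemma~\ref{lem:count} with $Z=\{x\}$ provides $m\ge2n+2$ and $s\in W_m$ with $s(x)\neq0$. Then $\tau:=g^ms$ satisfies $|\tau|^2\lesssim\rho^{m-2n}\lesssim\rho^2$ on the dense set $\{\rho>0\}$, hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Apply Lemma~\ref{lem:count} to $Z=X$ and to an effective divisor $Y$ with $Y-A$ ample. We get a nonzero section of $mL-(Y-A)$, so $\Bp(L)\ne X$. Thus the ideal $\mathfrak a$ generated by the sections $\sigma_i$ of Section~\ref{ss:abl} is nonzero, and $\psi:=\log\sum|\sigma_i|^2$ is a psh weight on $kL-2A$. Suppose that $x$ lies on an irreducible component $Z$ of $\Bp(L)$.

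\medskip
\noindent\emph{Choice of a hypersurface and of a section.}
By the Nullstellensatz, there are an integer $q$ and a section $\gamma$ of a line bundle such that $\gamma\,\I_Z^q\subset\mathfrak a$ and $\gamma|_Z\ne0$: take a power of a section that vanishes on the other components of $\Bp(L)$ and not on $Z$. Let $\mu\colon X'\to X$ be a log resolution of $\mathfrak a$. Write $\mathfrak a\,\OO_{X'}=\OO_{X'}(-\Delta)$, and let $\nu$ be the sum of the coefficients of $\Delta$.

Let $G$ be the line bundle of which $\tau^{n+\nu}\gamma$ is a section. After multiplying $\gamma$ by a general section of a sufficiently ample bundle, we may assume that $G+2A$ is very ample. Let $H\in|G+2A|$ be general. It is smooth, it does not contain $Z$, and none of its components lies in $\{\tau=0\}\cup\Bp(L)$. By Bertini's theorem, $\mu^*H$ is smooth and transverse to all strata of $\Delta$.

By Lemma~\ref{lem:count}, there are $m>k$ and $s\in W_m$ such that $s|_Z\ne0$ and $s$ vanishes on the subscheme defined by $\I_Z^q+\I_H$. Set
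\[
t:=\tau^{n+\nu}\gamma s\in H^0(X,mL-A+H).
\]
Since $Z$ is irreducible, $t|_Z\neq0$.

\medskip
\noindent\emph{Estimate on $H$.} We claim that
\begin{equation}\label{eq:H}
|t|^2\lesssim e^{m\varphi+\psi}\quad\text{on }H.
\end{equation}
By compactness, it suffices to check this near each point of $\mu^{-1}(H)$. Choose coordinates there in which $\mu^*H$ has equation $z_1$ and $\Delta$ has equation $z^a=z_2^{a_2}\cdots z_n^{a_n}$, and trivialize the bundles. Since $\gamma s\in\mathfrak a+\I_H$, the restriction $f$ of $\mu^*(\gamma s)$ to $\{z_1=0\}$ is divisible by $z^a$.

Let $y\in\{z_1=0\}$. If $\rho(\mu(y))=0$, then $t(\mu(y))=0$ and there is nothing to prove. Otherwise put $r:=\delta'\rho(\mu(y))$. Here the constant $\delta'>0$ is so small that $r\le1$ and that $\mu$ maps the closed polydisc of radius $3r$ around $y$ into $B_{\mu(y)}$. For each $i\ge2$, one of the two circles $|z_i-y_i|=r$ and $|z_i-y_i|=3r$ lies in $\{|z_i|\ge r\}$. On the product of these circles, $|z^a|\ge r^{\nu}$. The maximum principle for $f/z^a$ and \eqref{eq:point} give
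\[
|(f/z^a)(y)|^2\lesssim r^{-2\nu}\sup_{B_{\mu(y)}}|s|^2\lesssim\bigl(\rho^{-2(n+\nu)}e^{m\varphi}\bigr)(\mu(y)).
\]
As $|z^a|^2\lesssim e^{\psi\circ\mu}$ and $|\tau|\lesssim\rho$, this proves \eqref{eq:H}.

\medskip
\noindent\emph{Extension.}
The function $\psi':=(m-k)\varphi+\psi$ is a psh weight on $mL-2A$, finite outside $\{\tau=0\}\cup\Bp(L)$. By \eqref{eq:H}, $|t|^2e^{-\psi'}$ is bounded almost everywhere on $H$. Theorem~\ref{thm:L2}(2) yields a section $t'$ of $mL-A+H$ with $t'|_H=t|_H$ and $\int_X|t'|^2e^{-\psi'}<\infty$.

The $\sigma_i$ vanish to order at least $n$ along $Z$, so $e^{-\psi'}$ is integrable near no point of $Z$. Hence $t'|_Z=0$. Dividing $t-t'$ by the equation of $H$, we obtain a section of $mL-A$ that does not vanish identically on $Z$. This contradicts $Z\subset\Bp(L)$.
\end{proof}

\section{Application to a complex PVHS}\label{s:hodge}

\subsection{Curvature of the Hodge metric}

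We first recall the basic identities (see \cite{GS}, \cite[Section 8]{Sim}). A polarized complex variation of Hodge structure on a complex manifold $M$ determines a graded holomorphic bundle $E=\bigoplus E^i$, with $E^i_x=\V^i_x$, and a Hermitian metric $h$ for which the grading is orthogonal. The Higgs field $\theta\colon T_M\to\End E$ is holomorphic. The endomorphisms $\theta(v)$, for $v\in T_{M,x}$, have degree $-1$ and commute with each other. The $h$-adjoint $\theta(v)^*$ is $\theta^*(\bar v)$, and the Chern curvature of $h$ is $R(v,\bar v)=[\theta(v)^*,\theta(v)]$.

Let $\|\cdot\|$ be the induced metric on $\Lambda^p\End E$. An endomorphism $N$ of $E_x$ acts on $\Lambda^p\End E_x$ by the derivation extending $[N,\cdot\,]$, which we write $u\mapsto N\cdot u$. This is a Lie algebra action that is compatible with adjoints, and the curvature of $\Lambda^p\End E$ is the action of $R$.

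\begin{lem}\label{lem:curv}
Let $\alpha$ be a local holomorphic frame of $\OO_p(-1)$ on $\PP\Omega^p_M$, and put $u:=(\Lambda^p\theta)(\alpha)$. Then $\log\|u\|^2$ is plurisubharmonic (possibly $-\infty$). Consider a point $[\alpha]$ above $x\in M$, with $\theta_x$ injective. If $\log\|u\|^2$ is not strictly plurisubharmonic there, then $\alpha\in\Lambda^pC(v)$ for some nonzero $v\in T_{M,x}$.
\end{lem}

\begin{proof}
Let $\xi$ be a tangent vector at a point where $u\ne0$, let $v$ be its projection to $M$, and put $N:=\theta(v)$. Since $N$ commutes with the image of $\theta$, we have $N\cdot u=0$. Therefore $\langle R(v,\bar v)\cdot u,u\rangle=-\|N^*\cdot u\|^2$, and the usual formula for the norm of a holomorphic section reads
\begin{equation}\label{eq:curv}
\bigl(\partial\bar\partial\log\|u\|^2\bigr)(\xi,\bar\xi)=\frac{\|(\nabla^h_\xi u)^\perp\|^2+\|N^*\cdot u\|^2}{\|u\|^2}.
\end{equation}
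Here $\nabla^h$ is the Chern connection and $\perp$ denotes the component orthogonal to $u$. As $\log\|u\|^2$ tends to $-\infty$ at the zeros of $u$, the first assertion follows.

Now assume that $\theta_x$ is injective and that \eqref{eq:curv} vanishes for some $\xi\neq0$ at $[\alpha]$. On the fiber above $x$, the map $[\alpha]\mapsto[u]$ is a linear embedding of projective spaces. So $(\nabla^h_\xi u)^\perp=0$ forces $v\ne0$. Choose a basis $w_1,\dots,w_d$ of $T_{M,x}$ such that $w_{r+1},\dots,w_d$ span $C(v)$, and let $\iota_a$ be the contraction with the $a$-th dual vector. Then
\[
0=N^*\cdot u=\sum_{a=1}^r[N^*,\theta(w_a)]\wedge(\Lambda^{p-1}\theta)(\iota_a\alpha).
\]
This sum lies in the summand $(\End E_x)^0\otimes\Lambda^{p-1}(\End E_x)^{-1}$ of $\Lambda^p\End E_x$, and the $r$ commutators are linearly independent. Hence $\iota_a\alpha=0$ for $a\le r$, which means that $\alpha\in\Lambda^pC(v)$.
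\end{proof}

\subsection{The Hodge metric near the boundary}

All that we need to know near $D$ comes from a uniform estimate on a ball.

\begin{lem}\label{lem:ball}
For a polarized complex variation of Hodge structure on the unit ball of $\C^d$, set $h_{ij}:=\langle\theta(\partial_i),\theta(\partial_j)\rangle$. The values at $0$ of the $h_{ij}$ and of their first derivatives are bounded in terms of $d$ and the Hodge numbers only.
\end{lem}

\begin{proof}
First let $d=1$, and put $N:=\theta(\partial_z)$. Where $N\neq0$, formula \eqref{eq:curv} with $p=1$ gives
\[
\partial_z\partial_{\bar z}\log\|N\|^2\ge\frac{\|[N^*,N]\|^2}{\|N\|^2}\ge c\,\|N\|^2 .
\]
The constant $c>0$ depends only on the rank, because the nilpotent matrices of norm $1$ form a compact set and none of them is normal. The Ahlfors--Schwarz lemma turns this inequality into $\|N(0)\|^2\le2/c$. For any $d$, restricting to affine discs shows that $\theta$ is uniformly bounded on the ball of radius $1/2$.

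The period domain carries a Hermitian metric whose pull-back by the holomorphic period map $\Phi$ is $(h_{ij})$, and the unitary group of the polarization acts transitively on it by holomorphic isometries. We may thus assume that $\Phi(0)$ is a fixed base point. By the bound on $\theta$, the map $\Phi$ sends a ball of fixed radius into a fixed bounded coordinate chart around that point. Cauchy's inequalities bound the first two derivatives of $\Phi$ at $0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X:=\PP\Om$ and $L:=\OO_p(1)$, and let $g$ be the pull-back to $X$ of the canonical section of $\OO_{\bar V}(D)$. Polarize $\V$, and define $\varphi$ above $V$ by
\[
e^{\varphi([\beta])}:=\|(\Lambda^p\theta)(\beta)\|^2/|\beta|^2,
\]
where $|\cdot|$ is dual to the smooth metric of $L$.

Near a point of $D$, take coordinates on a polydisc of radius $3$ in which $D=\{z_1\cdots z_l=0\}$. Let $\xi_i:=z_i\partial_i$ for $i\le l$ and $\xi_i:=\partial_i$ for $i>l$. For $z\notin D$ in the unit polydisc, the map
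\[
w\longmapsto(z_1e^{w_1},\dots,z_le^{w_l},z_{l+1}+w_{l+1},\dots,z_d+w_d)
\]
sends the unit ball into $V$, the origin to $z$, and $\partial/\partial w_i$ to $\xi_i$. Apply Lemma~\ref{lem:ball} to the pull-back of $\V$. It shows that the functions $\langle\theta(\xi_i),\theta(\xi_j)\rangle$ are bounded and that their differentials are $O(|z_1\cdots z_l|^{-1})$. Now $e^\varphi$ is a polynomial in these functions, with coefficients that are smooth across the boundary. So above $V$ we have
\[
e^\varphi\lesssim1,\qquad|\mathrm d e^\varphi|\lesssim|g|^{-1}.
\]

By Lemma~\ref{lem:curv} and the first bound, $\varphi$ extends across $\{g=0\}$ to a psh weight on $L$. The function $|g|^2e^\varphi$ is continuous, vanishes on $\{g=0\}$, and has bounded differential elsewhere. It is therefore Lipschitz. Near $[\alpha]$, the function $\varphi$ is smooth and $g$ does not vanish. Since $[\alpha]\in\Bp(L)$, Proposition~\ref{prop:crit} shows that $\varphi$ is not positive at $[\alpha]$. Lemma~\ref{lem:curv} now provides $v$.
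\end{proof}

\subsection{Rank criterion}

It remains to deduce the bigness statements. The next lemma is essentially \cite[Lemma 3.14]{Rap}, where it is obtained from a tensor decomposition of infinitesimal variations of Hodge structure. We give a direct proof.

\begin{lem}\label{lem:rank}
Let $v\in T_{V,x}$ satisfy $\theta(v)\ne0$, and let $i$ be the largest integer such that $\theta(v)$ is nonzero on $\V^i_x$. There is $j<i$ such that $\rk\theta^{i,j}(w)<r_{i,j}$ for all $w\in C(v)$.
\end{lem}

\begin{proof}
Suppose not. Having maximal rank is a Zariski open condition, and only finitely many $r_{i,j}$ are nonzero. So a single $w\in C(v)$ satisfies $\rk\theta^{i,j}(w)=r_{i,j}$ for all $j<i$. Put $N:=\theta(v)$ and $P:=\theta(w)$. Then $P$ commutes with $N$ and with $N^*$.

Choose a nonzero $a\in N^*(\V_x^{i-1})\subset\V^i_x$, and let $l\ge1$ be minimal with $P^la=0$. The vector $b:=P^{l-1}a$ is a nonzero element of the image of $N^*$, so $Nb\ne0$.

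The rank of $(P+tN)^l$ on $\V_x^i$ is maximal at $t=0$. Hence its derivative $lNP^{l-1}$ at $t=0$ maps the kernel of $P^l|_{\V_x^i}$ into the image of $P^l|_{\V_x^i}$, since otherwise the rank would increase for small $t\neq0$. Thus $Nb=P^lc$ with $c\in\V_x^i$. But $N$ vanishes on $\V_x^{i+1}$, so $N^*c=0$. We get $N^*Nb=P^lN^*c=0$, which contradicts $Nb\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbig}]
Take $x$ with $\theta_x$ injective, and a nonzero $w\in T_{V,x}$ for which all the $\theta^{i,j}(w)$ have maximal rank. By Lemma~\ref{lem:rank}, $w$ lies in no $C(v)$ with $v\ne0$. So a nonzero $p$-vector $\alpha=w\wedge w_2\wedge\dots\wedge w_p$ lies in no $\Lambda^pC(v)$ with $v\neq0$. Theorem~\ref{thm:main} gives $[\alpha]\notin\Bp(\OO_p(1))$, so $\OO_p(1)$ is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vbig}]
We show that $\dim C(v)<p$ for every nonzero $v\in T_{V,x}$. In the first case, this is immediate from Lemma~\ref{lem:rank}. In the second, the injectivity assumption makes the integer $i$ of that lemma equal to the one in the statement. The lemma gives $j'<i$ with $\rk\theta^{i,j'}(w)<r_{i,j'}\le1$ for all $w\in C(v)$. So $j'\ge j$ and $\theta^{i,j'}$ vanishes on $C(v)$. Then $\theta^{i,j}$ vanishes on $C(v)$ too, and again $\dim C(v)<p$.

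By Theorem~\ref{thm:main}, $\Bp(\OO_p(1))$ misses the fiber above $x$. Its projection is therefore a proper subset of $\bar V$, which is equivalent to Viehweg-bigness \cite{BKKMSU}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BKKMSU} T.~Bauer, S.~J.~Kov\'acs, A.~K\"uronya, E.~C.~Mistretta, T.~Szemberg and S.~Urbinati, \emph{On positivity and base loci of vector bundles}, Eur. J. Math. 1 (2015), 229--249.

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. 44 (2008), 449--494.

\bibitem{Bru} Y.~Brunebarbe, \emph{Symmetric differentials and variations of Hodge structures}, J. Reine Angew. Math. 743 (2018), 133--161.

\bibitem{BC} Y.~Brunebarbe and B.~Cadorel, \emph{Hyperbolicity of varieties supporting a variation of Hodge structure}, Int. Math. Res. Not. (2020), 1601--1609.

\bibitem{BKT} Y.~Brunebarbe, B.~Klingler and B.~Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. 162 (2013), 2797--2813.

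\bibitem{CT} T.~C.~Collins and V.~Tosatti, \emph{K\"ahler currents and null loci}, Invent. Math. 202 (2015), 1167--1198.

\bibitem{Dem} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem{ELMNP} L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009), 607--651.

\bibitem{GS} P.~Griffiths and W.~Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. 123 (1969), 253--302.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{Nak} M.~Nakamaye, \emph{Stable base loci of linear series}, Math. Ann. 318 (2000), 837--847.

\bibitem{Rap} \'E.~Rapion, \emph{Intermediate hyperbolicity of varieties supporting a variation of Hodge structure}, arXiv:2608.22682 (2026).

\bibitem{Sim} C.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

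\bibitem{Tak} S.~Takayama, \emph{A local ampleness criterion of torsion free sheaves}, Bull. Sci. Math. 137 (2013), 659--670.

\bibitem{Tos} V.~Tosatti, \emph{Nakamaye's theorem on complex manifolds}, in Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. 97.1 (2018); arXiv:1603.00319.

\bibitem{Var} D.~Varolin, \emph{A Takayama-type extension theorem}, Compos. Math. 144 (2008), 522--540; numbering as in arXiv:math/0607323.

\bibitem{Zuo} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000), 279--301.

\end{thebibliography}

\end{document}
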